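\documentclass[aps,prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{hyperref}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Signal Space of Einstein Telescope with Finite Arms and Correlated Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The triangular Einstein Telescope has three outputs, but in the long-wavelength approximation two combinations of them carry all the information about a gravitational wave. Finite arms spoil this reduction because some signal leaks into the null stream. In this paper, we determine the worst-case leakage exactly. For arms of length $L$ and every frequency $f\le c/(2\pi L)$, the largest fraction of signal power in the null stream, over all source directions and tensor polarizations, is an elementary function with leading term $(2/27)(\pi fL/c)^6$. It equals $10^{-7}$ at 1~kHz for 10~km arms. We then allow arbitrary unequal and correlated stationary Gaussian noise, and bound the loss of signal-to-noise ratio, the change of the posterior and the change of the Bayes factor caused by using two channels. When the noise is symmetric among the interferometers, we prove that no linear compression of the same size has a smaller worst-case loss. We also treat staggered arm cavities, and show that modelling the interferometers as points at the vertices greatly overstates the leakage.
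\end{abstract}

\maketitle

\section{Introduction}

\noindent One design for the third-generation gravitational-wave (GW) detector Einstein Telescope (ET) \cite{Punturo} places three interferometers on an equilateral triangle. In the long-wavelength approximation (LWA) their signals add to zero, so the sum of the outputs is a null stream for every source direction \cite{Freise,Regimbau12,Goncharov}. Wong and Li \cite{WongLi} studied the two-dimensional complement of the null stream, which they called the signal space. They proved that parameter estimation (PE) and model selection give the same results in the signal space as with all three outputs.

Their proof assumes the LWA and identical, independent noise. In the literature, the noise assumption has since been relaxed in studies of spectral estimation and of the three-channel likelihood \cite{Janssens,Cireddu,Wong24,Harms}. The LWA is the more serious restriction, because no fixed signal space contains all signals without it. Virtuoso and Milotti \cite{Virtuoso} concluded that null-stream methods for the triangle no longer work once the antenna patterns depend on frequency. A residual signal is visible in the null stream of a recent ET mock data challenge \cite{MDC}. The recent study of correlated noise in Ref.~\cite{Harms} notes this problem and assumes that the leakage is negligible.

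The closest quantitative results concern the $T$ channel of LISA \cite{Prince}, which is the analogue of the ET null stream. For equal arms, its sky-averaged power response is known to be suppressed by the sixth power of frequency \cite{Smith}, and unequal arms spoil the suppression \cite{Wang}. A sky average gives no guarantee for an individual source, whose response in the other two channels may also be small. To our knowledge, neither the worst-case leakage nor its effect on inference has been determined. In this paper, we find the worst case in closed form and use it to extend the result of Ref.~\cite{WongLi} to finite arms and correlated noise.

Section~\ref{sec:response} gives the finite-arm response. In Sec.~\ref{sec:space}, we construct the exact signal plane and state the worst-case leakage. In Sec.~\ref{sec:data}, we derive the consequences for data analysis and prove that the two-channel reduction is optimal. We conclude in Sec.~\ref{sec:summary}. The longer derivations are in the appendices.

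\section{Detector response}
\label{sec:response}

\noindent We consider a static triangle centred on the origin, with normal $\hat{\bs z}$ and vertices $\bs r_j$. Indices are taken modulo 3, and the unit vectors along the arms are defined by $\bs r_{j+1}-\bs r_j=L\bs u_j$. A GW of frequency $f$ has the form $\bs h\,e^{2\pi if(t-\bs k\cdot\bs r/c)}$, where $\bs k$ is a unit vector and $\bs h$ is a complex, symmetric, transverse and traceless tensor. Let $\vartheta$ be the angle between $\bs k$ and $\hat{\bs z}$. We define
\begin{equation}
\begin{gathered}
x=\pi fL/c,\qquad \sigma=\sin\vartheta,\qquad q_j=\tfrac12\bs u_j^T\bs h\,\bs u_j,\\
\mu_j=\bs k\cdot\bs u_j=\sigma\cos\phi_j,\qquad \phi_j=\phi+2\pi j/3 .
\end{gathered}
\end{equation}
Then $\sum_j\mu_j=0$ and $\sum_j\mu_j^2=3\sigma^2/2$. Throughout the paper we assume
\begin{equation}
0<x\le\tfrac12,\qquad\text{i.e.}\qquad 0<f\le\frac{c}{2\pi L}.
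\label{eq:band}
\end{equation}
For $L=10$~km this band extends to 4.77~kHz.

The wave reaches the midpoint of arm $j$ with a phase lag $\gamma_j=x(\mu_{j-1}-\mu_{j+1})/3$. Averaging the strain along a round trip that starts at $\bs r_j$ gives $e^{-2ix}e^{-i\gamma_j}a(\mu_j)q_j$, where \cite{Rakhmanov}
\begin{equation}
a(\mu)=\frac{e^{-ix}\sinc[x(1-\mu)]+e^{ix}\sinc[x(1+\mu)]}{2}
\end{equation}
and $\sinc y=\sin y/y$. For a round trip that starts at $\bs r_{j+1}$, the factor $a(\mu_j)$ is replaced by $a(-\mu_j)=a(\mu_j)^*$. Fabry--Perot cavities multiply the response by a further function of $f$ alone \cite{Rakhmanov}. We absorb this function and $e^{-2ix}$ into the calibration.

Write $a=|a|e^{-i\chi}$. The phase is odd in $\mu$ and is given by
\begin{equation}
\tan\chi(\mu)=\tan x\;\frac{\mu\tan x-\tan\mu x}{\tan x-\mu\tan\mu x}
=\frac{\mu x^3}{3}+O(x^5).
\label{eq:chi}
\end{equation}
With $\chi_j=\chi(\mu_j)$ and $v_j=|a(\mu_j)|e^{-i\gamma_j}q_j$, the signal of the interferometer at vertex $j$ is
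\begin{equation}
s_j=v_je^{-i\chi_j}-v_{j-1}e^{i\chi_{j-1}} .
\label{eq:signal}
\end{equation}
Hence $\sum_js_j=-2i\sum_jv_j\sin\chi_j$. The first-order effects of the size of ET are all contained in $v_j$, and they do not spoil the cancellation.

The three $q_j$ are linearly dependent. Define
\begin{equation}
g_j=1+2\mu_{j+1}\mu_{j-1}=1-\tfrac12\sigma^2+\sigma^2\cos2\phi_j .
\label{eq:g}
\end{equation}
Summing over the arms gives
\begin{equation}
\sum_jg_j\bs u_j\bs u_j^T=\tfrac32\big[\cos^2\!\vartheta\,\bs I+\bs k\bs k^T-\cos\vartheta\,(\bs k\hat{\bs z}^T+\hat{\bs z}\bs k^T)\big].
\end{equation}
The right side has zero contraction with $\bs h$, and so
\begin{equation}
\sum_jg_jq_j=0 .
\label{eq:constraint}
\end{equation}

\section{Signal space}
\label{sec:space}

\noindent Let $\bs e_0=(1,1,1)^T/\sqrt3$, and let the columns of the real $3\times2$ matrix $\bar{\bs U}$ be an orthonormal basis of the plane orthogonal to $\bs e_0$. This plane is the signal space of Ref.~\cite{WongLi}. For a three-channel vector $\bs s$ we write $s_0=\bs e_0^T\bs s$ and $\bs s_\perp=\bar{\bs U}^T\bs s$. We call $|s_0|^2/\norm{\bs s}^2$ the \textit{leakage} of the signal.

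\subsection{Exact signal plane}

\noindent The signals from a given direction lie in a plane $\bs\nu^T\bs s=0$, which is slightly tilted from the signal space. The vector $\bs\nu$ is the counterpart for ET of the zero-signal solution of Tinto and Larson \cite{TintoLarson}. We need it in a form that displays the tilt. Define
\begin{equation}
\begin{gathered}
\Delta=3\epsilon=\sum_j\chi_j,\qquad \beta_j=\frac{\chi_{j+1}-\chi_{j-1}}{3},\\
\Gamma_j=\gamma_j-\beta_j,\qquad R_j=\frac{|a(0)|}{|a(\mu_j)|},\\
B=\sum_jg_jR_je^{i\Gamma_j},\qquad w_j=\frac{g_jR_je^{i\Gamma_j}}{B}.
\end{gathered}
\label{eq:weights}
\end{equation}
Appendix~\ref{app:bounds} shows that $B\neq0$. The weights $w_j$ sum to one. From them we form
\begin{align}
\xi_j&=w_je^{-2i\epsilon}+w_{j+1}+w_{j-1}e^{2i\epsilon},\\
m_j&=w_j\cos\Delta+w_{j+1}e^{-i\epsilon}+w_{j-1}e^{i\epsilon},\\
V_j&=m_j\sin\chi_j-w_j\sin\Delta\cos\chi_j .
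\label{eq:V}
\end{align}
In Appendix~\ref{app:plane} we show that $\nu_j=\xi_je^{2i(\chi_j-\chi_{j-1})/3}$, and that every signal from the direction $\bs k$ has leakage at most
\begin{equation}
\eta(f,\bs k)=\frac43\,\frac{\norm{\bs V}^2}{\norm{\bs\xi}^2}.
\label{eq:etak}
\end{equation}
If $\sigma<1$, the signals fill the plane and some polarization attains this value.

\subsection{Worst-case leakage}

\noindent Our main result is the following. \textit{At every frequency in the band \eqref{eq:band}, the supremum of the leakage over all directions and tensor polarizations is exactly}
\begin{equation}
\boxed{\;\eta(f)=\frac89\sin^2\chi\Big(\frac{\sqrt3}{2}\Big)\;}
\label{eq:main}
\end{equation}
\textit{with $\chi$ given by Eq.~\eqref{eq:chi}.} It satisfies $\eta\le0.097\,x^6$ and has the expansion
\begin{equation}
\eta(f)=\frac{2}{27}x^6\Big[1+\frac{9}{10}x^2+O(x^4)\Big].
\end{equation}

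To see that the supremum is no smaller, take $\bs k$ perpendicular to arm 1, so that $\bs\mu=(0,1,-1)\sqrt3\sigma/2$. The polarization that is odd under reflection in the bisector of this arm has $\bs v\propto(0,1,-1)$. Equation~\eqref{eq:signal} then gives
\begin{equation}
\bs s\propto(e^{-i\chi},\,e^{-i\chi},\,-2e^{i\chi})^T,\qquad \chi=\chi(\sqrt3\sigma/2).
\label{eq:extremal}
\end{equation}
Its leakage is $\frac89\sin^2\chi$, which equals $\eta(f,\bs k)$ and tends to Eq.~\eqref{eq:main} as $\sigma\to1$. The same directions are therefore extremal at all frequencies. The harder part is to prove that $\eta(f,\bs k)\le\eta(f)$ in every other direction. This is done in Appendix~\ref{app:worst}.

The restriction to tensor polarizations cannot be dropped. With arbitrary polarization content $\bs v$ is unconstrained, and the map \eqref{eq:signal} has determinant $-2i\sin\Delta$. By Eq.~\eqref{eq:Delta}, this is nonzero unless $\bs k$ is perpendicular to an arm. Some mixture of polarizations then lies entirely in the null stream.

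\subsection{Staggered cavities and point detectors}

\noindent The two cavities that share a tunnel need not be aligned. For example, Ref.~\cite{Harms} quotes about 400~m between the nearest test masses of different interferometers. To model such an offset, let the triangle have side $L+\delta$, and let each cavity have length $L$ and start at its own vertex. For $|\delta|\le L/10$, we show in Appendix~\ref{app:worst} that the bound \eqref{eq:etak} is replaced by a function $\eta_\delta$ that obeys
\begin{equation}
\begin{gathered}
\Big|\sqrt{\eta_\delta(f,\bs k)}-\sqrt{2/3}\,\sigma|\kappa|\Big|\le0.06\,x^5+0.14\,|\kappa|^3,\\
\kappa=\tan x-x-x\delta/L .
\end{gathered}
\label{eq:stagger}
\end{equation}
The first-order leakage is thus set by the offset $\delta$ between the cavities, and not by the distance between the vertices.

The mock data of Ref.~\cite{MDC} use LWA antenna patterns with a separate arrival time at each vertex. This point-detector model is Eq.~\eqref{eq:signal} with $|a|=1$ and $\chi(\mu)=-x\mu$. By Eq.~\eqref{eq:extremal}, its leakage approaches $\frac89\sin^2(\sqrt3x/2)\simeq\frac23x^2$. This exceeds the worst case for aligned cavities by a factor of about $9/x^4$. At low frequency it exceeds the worst case for staggered cavities by about $(L/\delta)^2$. Table~\ref{tab} evaluates the three formulas.

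\begin{table}[t]
\caption{Worst-case leakage for $L=10$~km from Eqs.~\eqref{eq:main} and \eqref{eq:stagger}, and the leakage of the signal \eqref{eq:extremal} in the point-detector model as $\sigma\to1$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$f$ & Aligned & $\delta=400$ m & Point detectors\\ \hline
100 Hz & $9.8\times10^{-14}$ & $1.2\times10^{-7}$ & $7.3\times10^{-5}$\\
1 kHz & $9.9\times10^{-8}$ & $9.7\times10^{-6}$ & $7.3\times10^{-3}$\\
4 kHz & $4.7\times10^{-4}$ & $<8\times10^{-5}$ & $0.11$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Data analysis}
\label{sec:data}

\noindent We now turn the geometric bound into statements about inference. We state them for aligned cavities. The upper bounds also hold for staggered cavities, with $\eta$ replaced by the upper bound that follows from Eq.~\eqref{eq:stagger}.

\subsection{Observation model and likelihood function}

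\noindent The data are $\bs d=\bs s(\bs\theta)+\bs n$ in $N$ frequency bins of width $\Delta f$ inside the band \eqref{eq:band}. The noise is circular complex Gaussian and independent between bins. Its cross-spectral matrix $\bs S(f)$ is known and positive definite, and is otherwise arbitrary. With
\begin{equation}
(\bs s|\bs s')=4\Delta f\,\re\sum_f\bs s^\dagger\bs S^{-1}\bs s',
\end{equation}
the likelihood is proportional to $\exp[-\frac12(\bs d-\bs s|\bs d-\bs s)]$ \cite{Cireddu}. The squared signal-to-noise ratio (SNR) is $\rho^2=(\bs s|\bs s)=\sum_f\rho_f^2$.

Let $S_{00}=\bs e_0^T\bs S\bs e_0$, $\bs S_{\perp0}=\bar{\bs U}^T\bs S\bs e_0$ and $\bs S_{\perp\perp}=\bar{\bs U}^T\bs S\bar{\bs U}$. We define the two-channel data by
\begin{equation}
\bar{\bs d}=\bs d_\perp-\bs S_{\perp0}\,d_0/S_{00}.
\label{eq:dbar}
\end{equation}
The noise in $\bar{\bs d}$ has the spectral matrix $\bs S_{\perp\perp}-\bs S_{\perp0}\bs S_{\perp0}^\dagger/S_{00}$ and is independent of $n_0$. The likelihood therefore factorizes as
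\begin{equation}
\begin{gathered}
p(\bs d|\bs\theta)=p(\bar{\bs d}|\bs\theta)\,p_{\rm noise}(d_0)\,\Lambda(\bs\theta),\\
\ln\Lambda(\bs\theta)=(d_0|s_0(\bs\theta))_0-\tfrac12\rho_0^2(\bs\theta).
\end{gathered}
\label{eq:factor}
\end{equation}
Here $(\cdot|\cdot)_0$ is the one-channel inner product with spectrum $S_{00}$, and $\rho_0^2=(s_0|s_0)_0$. The signal-space likelihood $p(\bar{\bs d}|\bs\theta)$ uses the finite-arm template, transformed as in Eq.~\eqref{eq:dbar}. Its squared SNR is $\rho^2-\rho_0^2$.

In the LWA we have $\Lambda=1$, and the equivalence of Ref.~\cite{WongLi} holds for any $\bs S$. That step is the standard generalized least-squares argument. Our task is to control $\Lambda$ for finite arms.

\subsection{Loss of SNR}

\noindent Let $K(f)$ be the largest eigenvalue of $\bs S_{\perp\perp}$ divided by $S_{00}$. Every plane GW then satisfies
\begin{equation}
\rho_0^2\le\sum_f\ell(f)\,\rho_f^2,\qquad \ell=\frac{K\eta}{1-\eta}.
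\label{eq:snr}
\end{equation}
Indeed, in each bin Eq.~\eqref{eq:main} gives $|s_0|^2\le\norm{\bs s_\perp}^2\eta/(1-\eta)$, and
\begin{equation}
\frac{\norm{\bs s_\perp}^2}{KS_{00}}\le\bs s_\perp^\dagger\bs S_{\perp\perp}^{-1}\bs s_\perp\le\bs s^\dagger\bs S^{-1}\bs s .
\label{eq:chain}
\end{equation}
For $\ell<1$, no better bound depends on the noise through $K$ alone. To see this, take the signal \eqref{eq:extremal} with $S_{00}=1$, $\bs S_{\perp\perp}=K\bs I$ and $\bs S_{\perp0}=K\bs s_\perp s_0^*/\norm{\bs s_\perp}^2$. This matrix is positive definite and makes both steps of Eq.~\eqref{eq:chain} equalities.

We call the noise \textit{symmetric} if the three spectra are equal and every pair has the same real coherence $\alpha(f)$. Then $\bs S_{\perp0}=0$, $\bs S_{\perp\perp}\propto\bs I$ and $K=(1-\alpha)/(1+2\alpha)$. The worst-case fraction of $\rho_f^2$ that is lost is in this case exactly
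\begin{equation}
\lambda(f)=\frac{\ell(f)}{1+\ell(f)} .
\end{equation}
For identical and independent noise, $\lambda=\eta$.

\subsection{Optimality of the signal space}

\noindent One might hope to lose less with frequency-dependent weights, or by mixing different frequencies. For symmetric noise this is impossible. Order the values of $\lambda(f)$ as $\lambda_1\ge\dots\ge\lambda_N$, and suppose that $\lambda_1\le1/2$. Consider any fixed real-linear map from the $6N$ real data to $4N+2m$ real numbers, where $0\le m<N$. We will show that
\begin{equation}
\min_{\text{maps}}\ \sup_{\text{plane GWs}}\ \frac{\rho^2_{\rm lost}}{\rho^2}=\lambda_{m+1}.
\label{eq:width}
\end{equation}
The value $\lambda_{m+1}$ is attained by keeping $\bar{\bs d}$ together with $d_0$ in the $m$ worst bins. In particular, for $m=0$ the signal space is an optimal compression. Any map to fewer than $4N$ numbers loses some signal entirely, because the signals from a direction with $\sigma<1$ span $4N$ real dimensions.

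The lower bound uses an averaging argument that is classical in the theory of widths \cite{Pinkus}. Whiten the data with $\bs S^{-1/2}$, which commutes with cyclic permutations of the channels. Then $\rho^2_{\rm lost}=\norm{\bs\Pi\bs s}^2$, where $\bs\Pi$ projects onto the kernel of the map. This kernel has real dimension at least $2(N-m)$.

Take the direction used in Eq.~\eqref{eq:extremal}, with $\sigma<1$, and its two images under rotations of the triangle. Let $\bs Q_1,\bs Q_2,\bs Q_3$ project onto the whitened signals from these directions, and let $\bar{\bs Q}$ be their mean. In each bin $\bs Q_1=\bs I-\bs b\bs b^\dagger$ for a unit vector $\bs b$, and the other two projectors are its cyclic permutations. Thus $\bar{\bs Q}$ is diagonal in the discrete Fourier basis $\bs e_0,\bs e_\pm$ of the channels, with eigenvalues $1-|\bs e_j^\dagger\bs b|^2$.

The eigenvalue of $\bs e_0$ is the worst-case loss $\lambda^{(\sigma)}(f)\le1/2$ in this direction. Since $\sum_j|\bs e_j^\dagger\bs b|^2=1$, the other two eigenvalues are at least $1-\lambda^{(\sigma)}(f)\ge1/2$. The $2N$ smallest eigenvalues of $\bar{\bs Q}$, as a real operator, are therefore the numbers $\lambda^{(\sigma)}(f)$, each counted twice.

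By the Courant--Fischer theorem, the kernel contains a unit vector $\bs\zeta$ with $\bs\zeta\cdot\bar{\bs Q}\bs\zeta\ge\lambda^{(\sigma)}_{m+1}$. So $\norm{\bs Q_i\bs\zeta}^2\ge\lambda^{(\sigma)}_{m+1}$ for some $i$. The signal $\bs s=\bs Q_i\bs\zeta$ then has
\begin{equation}
\norm{\bs\Pi\bs s}^2\ge(\bs\zeta\cdot\bs s)^2=\norm{\bs s}^4\ge\lambda^{(\sigma)}_{m+1}\norm{\bs s}^2 .
\end{equation}
Letting $\sigma\to1$ proves Eq.~\eqref{eq:width}.

\subsection{Comparison of the standard PE and the signal-space PE}

\noindent We return to arbitrary $\bs S$. Let $\langle\cdot\rangle$ denote an average over the signal-space posterior $p(\bs\theta|\bar{\bs d})$. Equation~\eqref{eq:factor} gives
\begin{equation}
p(\bs\theta|\bs d)=p(\bs\theta|\bar{\bs d})\,\Lambda(\bs\theta)/\langle\Lambda\rangle .
\label{eq:reweight}
\end{equation}

First let $\bs\theta$ be drawn from the prior, which may be any probability distribution. Then $\E\ln\Lambda=\frac12\E\rho_0^2$. Also $\E\ln\langle\Lambda\rangle\ge0$, because it is the mean Kullback--Leibler divergence of $p(d_0|\bar{\bs d})$ from $p_{\rm noise}(d_0)$. Hence
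\begin{equation}
\E\KL\big[p(\bs\theta|\bs d)\,\|\,p(\bs\theta|\bar{\bs d})\big]\le\tfrac12\E\rho_0^2\le\tfrac12\sum_f\ell(f)\,\E\rho_f^2 .
\label{eq:KL}
\end{equation}
For example, take identical independent noise, $L=10$~km, and any signal model with $\rho\le100$ and no power above 1~kHz. On average the null stream then adds less than $7\times10^{-4}$ nats of information.

Equation~\eqref{eq:KL} also covers overlapping signals. Suppose that the sources are independent given the population parameters and have uniformly distributed polarization angles. The cross terms in $\E\rho_0^2$ then vanish, and the right side of Eq.~\eqref{eq:KL} becomes a sum over sources. This sum bounds the loss for the joint posterior, and hence for the population parameters.

The bound is essentially sharp. Take identical independent noise, one bin, and the two signals \eqref{eq:extremal} that arrive along opposite senses of the bisector. They have opposite $\chi$. After dividing them by $\cos\chi\pm\frac i3\sin\chi$, they have the same $\bs s_\perp$ and
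\begin{equation}
s_0^\pm=\frac{\mp4i\tan\chi}{\sqrt3\,(1\pm\frac i3\tan\chi)} .
\end{equation}
Give them a common amplitude and equal prior probabilities. The data $\bar{\bs d}$ cannot distinguish them, while $d_0$ is a binary Gaussian channel with squared SNR $\rho_0^2/(1+\frac19\tan^2\chi)$. At small amplitude, the information in such a channel is asymptotically half of its squared SNR. The ratio of the two ends of Eq.~\eqref{eq:KL} therefore tends to $(1-\eta)/(1+\frac19\tan^2\chi)>0.998$ as $\sigma\to1$ and $\rho\to0$. At large amplitude the information tends to $\ln2$, so the exact equivalence of the two analyses does fail for finite arms.

A similar bound holds for a fixed true signal $\bs s^{\rm true}$, which need not belong to the model. Suppose that this signal and all signals allowed by the prior have $\rho_0\le b$, where $b$ can be obtained from Eq.~\eqref{eq:snr}. Let $Y(\bs\theta)=(s_0^{\rm true}|s_0(\bs\theta))_0$, so that $|Y|\le b^2$. Averaging over $n_0$ at fixed $\bar{\bs d}$ and using Jensen's inequality, we have
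\begin{equation}
\E\ln\langle\Lambda\rangle\le\ln\langle e^Y\rangle,\qquad
\E\langle\ln\Lambda\rangle\ge\langle Y\rangle-\tfrac12b^2 .
\label{eq:jensen}
\end{equation}
Hoeffding's lemma \cite{Hoeffding} states that $\ln\langle e^Y\rangle-\langle Y\rangle\le D^2/8$ when $Y$ lies in an interval of length $D$. By Eq.~\eqref{eq:reweight}, it follows that
\begin{equation}
\E\KL\big[p(\bs\theta|\bar{\bs d})\,\|\,p(\bs\theta|\bs d)\big]\le\tfrac12(b^2+b^4).
\end{equation}

\subsection{Stability of the Bayes factor}

\noindent Let two hypotheses $\mathcal H_1$ and $\mathcal H_2$ share the noise model, and let both satisfy $\rho_0\le b$ together with the true signal. By Eq.~\eqref{eq:factor}, the Bayes factor of $\mathcal H_2$ against $\mathcal H_1$ obeys
\begin{equation}
\ln\mathcal B(\bs d)-\ln\mathcal B(\bar{\bs d})=\ln\langle\Lambda\rangle_2-\ln\langle\Lambda\rangle_1 .
\end{equation}
For either hypothesis, Eq.~\eqref{eq:jensen} gives $\E\ln\langle\Lambda\rangle\le b^2$. In addition,
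\begin{equation}
\ln\langle\Lambda\rangle\ge\langle\ln\Lambda\rangle\ge(n_0|\langle s_0\rangle)_0-\tfrac32b^2 .
\end{equation}
At fixed $\bar{\bs d}$, the first term on the right is a centred Gaussian with variance at most $b^2$. The negative part of $\ln\langle\Lambda\rangle$ thus has mean at most $b/\sqrt{2\pi}+\frac32b^2$. Therefore $\E|\ln\langle\Lambda\rangle|\le\sqrt{2/\pi}\,b+4b^2$, and
\begin{equation}
\E\big|\ln\mathcal B(\bs d)-\ln\mathcal B(\bar{\bs d})\big|\le1.6\,b+8\,b^2 .
\end{equation}
For $b=0$ we recover the invariance found in Ref.~\cite{WongLi}.

\section{Summary and Conclusion}
\label{sec:summary}

\noindent We have found the exact worst-case fraction of a GW signal that leaves the signal space of ET when the arms have finite length. The result, Eq.~\eqref{eq:main}, holds for every direction and tensor polarization up to $f=c/(2\pi L)$. For arbitrary known stationary Gaussian noise, it gives explicit bounds on the changes in the SNR, the posterior and the Bayes factor when one third of the data is discarded. For symmetric noise, no linear compression of the same size has a smaller worst-case loss.

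The two retained channels must still be analysed with finite-arm templates, whose corrections are of first order. The leakage for aligned cavities is of third order in amplitude, so an offset between the cavities dominates it at low frequency. Simulations with point detectors at the vertices overstate both contributions.

We have assumed a static detector and exact calibration. Calibration errors would add a leakage that is not suppressed at low frequency. Above the band \eqref{eq:band}, the signal \eqref{eq:extremal} still gives a lower bound, but we have not shown that it remains the worst case.

\appendix

\section{Normal to the signal plane}
\label{app:plane}

\noindent The definitions of $\xi_j$ and $m_j$ give
\begin{equation}
\xi_je^{-i\epsilon}=m_j-iw_j\sin\Delta,\quad
\xi_{j+1}e^{i\epsilon}=m_j+iw_j\sin\Delta .
\end{equation}
For $\nu_j=\xi_je^{2i(\chi_j-\chi_{j-1})/3}$ it follows that
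\begin{equation}
\begin{split}
\nu_je^{-i\chi_j}&=e^{i\beta_j}(m_j-iw_j\sin\Delta),\\
\nu_{j+1}e^{i\chi_j}&=e^{i\beta_j}(m_j+iw_j\sin\Delta).
\end{split}
\label{eq:nu}
\end{equation}
Using Eqs.~\eqref{eq:signal} and \eqref{eq:constraint}, we find
\begin{equation}
\begin{split}
\bs\nu^T\bs s&=\sum_jv_j(\nu_je^{-i\chi_j}-\nu_{j+1}e^{i\chi_j})\\
&=-\frac{2i|a(0)|\sin\Delta}{B}\sum_jg_jq_j=0 .
\end{split}
\end{equation}
The largest leakage in the plane $\bs\nu^T\bs s=0$ is
\begin{equation}
1-\frac{|\sum_j\nu_j|^2}{3\norm{\bs\nu}^2}=\frac{\sum_j|\nu_j-\nu_{j+1}|^2}{3\norm{\bs\nu}^2}.
\end{equation}
Equation~\eqref{eq:nu} gives $\nu_j-\nu_{j+1}=2ie^{i\beta_j}V_j$, and $\norm{\bs\nu}=\norm{\bs\xi}$. This proves Eq.~\eqref{eq:etak}.

It remains to show that the signals fill the plane when $\sigma<1$. If $\bs q=0$, the in-plane block of $\bs h$ vanishes, and transversality with $\cos\vartheta\ne0$ forces $\bs h=0$. So $\bs q$ ranges over a two-dimensional space. The map $\bs v\mapsto\bs s$ is invertible when $\Delta\neq0$. When $\Delta=0$, its kernel is spanned by $v_j=e^{-i\beta_j}$. This vector has $\sum_jg_jq_j=B/|a(0)|\ne0$, so it does not come from a GW. In both cases $\bs s$ ranges over a two-dimensional space.

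\section{Bounds on the arm response}
\label{app:bounds}

\noindent In this appendix $z=\mu^2\in[0,1]$, a prime denotes $d/dz$, and $\tau=\tan\chi$. We write $r=x^2/\pi^2$, so that $r<0.02534$ and $1/(1-r)<1.026$.

\subsection{Series for the phase}

\noindent Let $C(z)=x\sqrt z\cot(x\sqrt z)$ and $Z_n=n^2/r$. The partial fractions of the cotangent give
\begin{equation}
H(z):=\frac{C(z)-C(1)}{1-z}=\sum_{n\ge1}\frac{2Z_n}{(Z_n-1)(Z_n-z)} .
\end{equation}
Put $J=H+C(1)$, so that $J(0)=1$. The addition formula for the sine gives
\begin{equation}
\re a=\sinc(2x)\sinc(x\mu)\,J,\qquad \tau=\mu\tan x\,\frac HJ .
\end{equation}

Truncate the sum for $H$ after $M$ terms. Since $C(1)>0$, the truncated $J$ has one zero between each pair of consecutive poles and one beyond the last pole. These are all of its $M$ zeros $\tilde Z_n$, and $J'>0$ at each of them. The function $H/J=1-C(1)/J$ vanishes at infinity. It is therefore a positive combination of the terms $1/(\tilde Z_n-z)$, with $\tilde Z_n>1/r$. Expanding in $z$ and letting $M\to\infty$, we obtain
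\begin{equation}
\tau=\sum_{n\ge0}t_n\mu^{2n+1},\qquad 0\le t_{n+1}\le rt_n .
\label{eq:series}
\end{equation}
The first two coefficients are
\begin{equation}
\begin{split}
t_0&=\tan x-x\le0.3705\,x^3,\\
t_1&=xH'(0)=x\big(1-x\cot x-\tfrac13x^2\big)\ge x^5/45 .
\end{split}
\end{equation}
In particular $t_0<0.0464$, $t_0^2\le0.0086\,x^2$ and $t_1\ge0.0599\,t_0x^2$.

Let $y(z)=\tau^2$ and $G(z)=\sin^2\chi=y/(1+y)$. The coefficient of $z^n$ in $y$ lies in $[0,nr^{n-1}t_0^2]$. Summing geometric series gives
\begin{equation}
\begin{gathered}
|\tau|\le1.026\,t_0|\mu|<0.0476,\qquad 0\le d\chi/d\mu\le0.05,\\
G\le y\le1.053\,t_0^2,\qquad 0.995\,t_0^2\le G'\le y'\le1.11\,t_0^2 .
\end{gathered}
\label{eq:G}
\end{equation}
The first of these inequalities implies $\eta\le0.097\,x^6$.

\subsection{Amplitudes and weights}

\noindent Define $R(z)=|a(0)|/|a(\mu)|$ and $F(z)=R\sin2\chi/(2t_0\mu)$. Both equal 1 at $z=0$, and
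\begin{equation}
\begin{split}
\ln R&=-\ln\sinc(x\sqrt z)-\ln J-\tfrac12\ln(1+y),\\
\ln F&=\ln R+\ln(\tau/t_0\mu)-\ln(1+y).
\end{split}
\end{equation}
The derivative of $-\ln\sinc(x\sqrt z)$ is $\sum_n(Z_n-z)^{-1}$, which lies in $[1,1.026]\,x^2/6$. Next, $0\le(\ln J)'\le H'(0)/(1-r)^2\le0.01\,x^2$ and $0\le y'\le0.01\,x^2$. By Eq.~\eqref{eq:series}, $\tau/\mu$ increases with $z$ while $(1-rz)\tau/\mu$ decreases, so $0\le[\ln(\tau/\mu)]'\le0.026$. Hence $0\le(\ln R)'\le0.043$ and $0\le(\ln F)'\le0.069$, which give
\begin{equation}
\begin{aligned}
1&\le R\le1.044,& 0&\le R'\le0.045,\\
1&\le F\le1.072,& 0&\le F'\le0.074 .
\end{aligned}
\label{eq:RF}
\end{equation}

We have $\Gamma_j=[\psi(\mu_{j-1})-\psi(\mu_{j+1})]/3$, where $\psi(\mu)=x\mu+\chi(\mu)$ is odd and has slope at most 0.55. Since $|\mu_i-\mu_j|\le\sqrt3$ and $\sum_j\mu_j=0$, it follows that
\begin{equation}
|\Gamma_j|\le0.3176,\qquad |\Gamma_j-\Gamma_{j+1}|\le0.55\,|\mu_{j-1}| .
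\label{eq:Gamma}
\end{equation}

Let $g=\sum_jg_j=3-\frac32\sigma^2\ge\frac32$. By Eq.~\eqref{eq:g}, $\sum_jg_j^2=g^2/3+\frac32\sigma^4\le g^2$. Each $g_j$ lies in $[-\frac12,\frac32]$ and at most one is negative, so $\sum_j|g_j|\le g+1\le5g/3$. Since $|R_j\cos\Gamma_j-0.997|\le0.0475$ and $|R_j\sin\Gamma_j|\le0.3261$, we have $0.917g\le\re B\le1.077g$ and $|\im B|\le0.544g$. Therefore
\begin{equation}
\begin{gathered}
1.375\le|B|\le1.21\,g,\qquad\cos(\arg B)\ge0.86,\\
\norm{\bs w}\le1.044/0.917<1.14 .
\end{gathered}
\label{eq:B}
\end{equation}

\subsection{Sums over the arms}

\noindent Let $z_\sigma=3\sigma^2/4$ and $\varpi=\mu_1\mu_2\mu_3=\frac14\sigma^3\cos3\phi$. Reversing $\bs k$ conjugates $\bs w$, $\bs\xi$ and $\bs m$, and sends $\bs V$ to $-\bs V^*$. It leaves $\eta(f,\bs k)$ unchanged, so we may assume that $0\le\varpi\le1/4$.

The $\mu_j$ are the roots of $\mu^3=z_\sigma\mu+\varpi$. Their power sums obey $P_n=z_\sigma P_{n-2}+\varpi P_{n-3}$, and so
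\begin{equation}
P_1=0,\ \ P_2=2z_\sigma,\ \ P_3=3\varpi,\ \ P_4=2z_\sigma^2,
\end{equation}
and $P_6=2z_\sigma^3+3\varpi^2$. For $n\ge1$, both $P_{2n+1}/\varpi$ and $(P_{2n}-2z_\sigma^n)/\varpi^2$ are polynomials in $z_\sigma$ and $\varpi$ with nonnegative coefficients. They are largest at $z_\sigma=3/4$ and $\varpi=1/4$, where $\bs\mu=(1,-\frac12,-\frac12)$. Thus
\begin{equation}
0\le P_{2n+1}\le4\varpi,\qquad 0\le P_{2n}-2z_\sigma^n\le16\varpi^2 .
\label{eq:power}
\end{equation}

We now use the identity
\begin{equation}
\sin\Delta=\Big(\sum_j\tau_j-\tau_1\tau_2\tau_3\Big)\prod_j\cos\chi_j .
\end{equation}
By Eqs.~\eqref{eq:series} and \eqref{eq:power}, $3t_1\varpi\le\sum_j\tau_j\le3.104\,t_1\varpi$. Also $0\le\tau_1\tau_2\tau_3\le1.081\,t_0^3\varpi\le0.0093\,t_0x^2\varpi$, and the product of cosines exceeds 0.996. With $0.0599\,t_0x^2\le t_1\le rt_0$ and $|\Delta|\le0.15$, this gives
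\begin{equation}
0.169\,t_0x^2\varpi\le\sin\Delta\le\Delta\le0.315\,t_0x^2\varpi .
\label{eq:Delta}
\end{equation}
In particular, $\Delta\le0.079\,t_0\varpi\le0.0198\,t_0$.

Finally, let $G_j=G(\mu_j^2)$ and $D_k=\sum_jy(\mu_j^2)^k-2y(z_\sigma)^k$. Since $y^k$ has nonnegative coefficients, Eq.~\eqref{eq:power} gives $0\le D_k\le16\varpi^2y(1)^k$. For $k=1$ we have the sharper bound
\begin{equation}
D_1\le t_0^2\varpi^2\Big(9r^2+16\sum_{n\ge4}nr^{n-1}\Big)\le10.7\,r^2t_0^2\varpi^2 .
\end{equation}
We drop the negative terms in $\sum_jG_j-2G(z_\sigma)=\sum_{k\ge1}(-1)^{k-1}D_k$ and obtain
\begin{equation}
\begin{split}
\sum_jG_j-2G(z_\sigma)&\le(10.7\,r^2+19\,t_0^4)\,t_0^2\varpi^2\\
&\le0.028\,t_0^2x^2\varpi^2\le0.166\,t_0\varpi\Delta .
\end{split}
\label{eq:sumG}
\end{equation}

\section{Worst-case direction}
\label{app:worst}

\noindent We keep the notation of Appendix~\ref{app:bounds}, with $\varpi\ge0$. Since $\sum_j\xi_j=1+2\cos2\epsilon$, we have $\norm{\bs\xi}^2\ge3(1-0.3\Delta^2)$. Also $2G(3/4)<0.0046$. By Eq.~\eqref{eq:etak}, the inequality $\eta(f,\bs k)\le\frac89G(3/4)$ follows once we prove
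\begin{equation}
\norm{\bs V}^2+0.002\,\Delta^2\le2G(3/4).
\label{eq:goal}
\end{equation}

Taylor's theorem gives $m_j=1+i\epsilon(w_{j-1}-w_{j+1})+\varrho_j$, where $\norm{\bs\varrho}\le(\frac12\Delta^2+\epsilon^2)\norm{\bs w}\le0.7\Delta^2$. Hence $V_j=\sin\chi_j+E_j$, with
\begin{equation}
\begin{split}
E_j={}&\big[i\epsilon(w_{j-1}-w_{j+1})+\varrho_j\big]\sin\chi_j\\
&-w_j\sin\Delta\cos\chi_j .
\end{split}
\label{eq:E}
\end{equation}
Equations~\eqref{eq:G} and \eqref{eq:B} give $\norm{\bs E}\le1.18\,\Delta$.

\subsection{Directions with $\sigma^2\le0.9$}

\noindent We have $(\sum_jG_j)^{1/2}\le1.26\,t_0$ and $\norm{\bs E}\le0.0234\,t_0$. By the triangle inequality and Eq.~\eqref{eq:sumG}, the left side of Eq.~\eqref{eq:goal} is at most $2G(z_\sigma)+0.061\,t_0^2$. On the other hand $z_\sigma\le0.675$, so Eq.~\eqref{eq:G} gives $2G(3/4)-2G(z_\sigma)\ge0.149\,t_0^2$. This proves Eq.~\eqref{eq:goal} in this case.

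\subsection{Directions with $\sigma^2>0.9$}

\noindent Here there may be no slack in $G$, and we must show that the correction $\bs E$ lowers the leakage. Expanding the square gives
\begin{equation}
\begin{split}
\norm{\bs V}^2={}&\sum_jG_j-\sin\Delta\,\re X-2\epsilon\im W\\
&+2\re\sum_j\varrho_jG_j+\norm{\bs E}^2,
\end{split}
\label{eq:expand}
\end{equation}
where $X=\sum_jw_j\sin2\chi_j$ and
\begin{equation}
W=(w_1-w_3)(G_2-G_3)+(w_2-w_3)(G_3-G_1).
\end{equation}
The second line of Eq.~\eqref{eq:expand}, together with the term $0.002\Delta^2$ in Eq.~\eqref{eq:goal}, is at most $1.41\Delta^2\le0.112\,t_0\varpi\Delta$.

Relabel the arms cyclically so that $|\mu_1|$ is the smallest. Then $\mu_1^2\le\sigma^2/4$ and $|\mu_2\mu_3|=z_\sigma-\mu_1^2\ge\sigma^2/2$. It follows that
\begin{equation}
|\mu_1|\le2.23\,\varpi,\qquad|\mu_2^2-\mu_3^2|\le\sqrt3\,|\mu_1| .
\label{eq:mu1}
\end{equation}

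To bound $W$, note that $g_2-g_3=2(\mu_2^2-\mu_3^2)$. Equations~\eqref{eq:RF}--\eqref{eq:B} give
\begin{equation}
\begin{split}
|B||w_2-w_3|\le\big[&2\sqrt3\,(1.044)+\tfrac32\sqrt3\,(0.045)\\
&+\tfrac32(1.044)(0.55)\big]|\mu_1| ,
\end{split}
\end{equation}
so $|w_2-w_3|\le3.35|\mu_1|$. We also have $|w_1-w_3|\le1.14\sqrt2$, $|G_2-G_3|\le1.11\sqrt3\,t_0^2|\mu_1|$ and $|G_3-G_1|\le1.053\,t_0^2$. Thus $|W|\le6.7\,t_0^2|\mu_1|\le15\,t_0^2\varpi$, and
\begin{equation}
2\epsilon|W|\le0.464\,t_0\varpi\Delta .
\end{equation}

To bound $X$, put $\Phi_j=F(\mu_j^2)e^{i\Gamma_j}$ and use $g_j\mu_j=\mu_j+2\varpi$. Then
\begin{equation}
\frac{BX}{2t_0}=6\varpi+2\varpi\sum_j(\Phi_j-1)+\sum_j\mu_j\Phi_j .
\end{equation}
Since $\sum_j\Gamma_j=0$, we have
\begin{equation}
\Big|\sum_j(\Phi_j-1)\Big|\le3(0.072)+\tfrac12\sum_j\Gamma_j^2\le0.368 .
\end{equation}
The last sum can be written as
\begin{equation}
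\begin{split}
\sum_j\mu_j\Phi_j={}&\mu_1\big[\Phi_1-\tfrac12(\Phi_2+\Phi_3)\big]\\
&+\tfrac12(\mu_2-\mu_3)(\Phi_2-\Phi_3).
\end{split}
\end{equation}
Equations~\eqref{eq:RF}, \eqref{eq:Gamma} and \eqref{eq:mu1} give $|\Phi_1-\Phi_j|\le0.662$ and $|\Phi_2-\Phi_3|\le0.718|\mu_1|$. So $|\sum_j\mu_j\Phi_j|\le1.284|\mu_1|\le2.864\,\varpi$, and $BX/(2t_0)$ lies within $3.6\,\varpi$ of $6\varpi$. In the present case $g\le1.65$, so $|B|\le2$. By Eq.~\eqref{eq:B},
\begin{equation}
\re X\ge\frac{2t_0\varpi\,(6\times0.86-3.6)}{|B|}\ge1.56\,t_0\varpi .
\end{equation}

We insert these bounds and Eq.~\eqref{eq:sumG} into Eq.~\eqref{eq:expand}, and use $\sin\Delta\ge0.99\Delta$. The left side of Eq.~\eqref{eq:goal} is at most
\begin{equation}
2G(z_\sigma)+(0.166+0.112+0.464-1.54)\,t_0\varpi\Delta .
\end{equation}
The bracket is negative, $G$ is increasing and $z_\sigma\le3/4$. This proves Eq.~\eqref{eq:goal} and completes the proof of Eq.~\eqref{eq:main}.

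\subsection{Staggered cavities}

\noindent In the staggered layout, the midpoints of the two cavities in tunnel $j$ are displaced by $\mp\delta\bs u_j/2$ from the midpoint of the tunnel. Equation~\eqref{eq:signal} then holds with
\begin{equation}
\gamma_j\to(1+\delta/L)\gamma_j,\qquad\chi_j\to\tilde\chi_j=\chi_j-x\mu_j\delta/L .
\end{equation}
These replacements leave $\Delta$ and $\Gamma_j$ unchanged, and hence also $\bs w$, $\bs m$ and $\bs\xi$. Appendix~\ref{app:plane} applies as it stands, with $\tilde\chi_j$ in place of $\chi_j$ in Eq.~\eqref{eq:V}.

For $|\delta|\le L/10$ we have $|\tilde\chi_j|\le0.098$ and $|\kappa|\le0.097$. Equation~\eqref{eq:E} now gives $\norm{\bs E}\le1.22|\Delta|$, and Eq.~\eqref{eq:Delta} gives $|\Delta|\le0.0292\,x^5$. From Eq.~\eqref{eq:series}, $|\chi(\mu)-t_0\mu|\le0.039\,x^5|\mu|$. Therefore
\begin{equation}
|\sin\tilde\chi_j-\kappa\mu_j|\le\big(0.039\,x^5+\tfrac16|\kappa|^3\big)|\mu_j| .
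\end{equation}
Since $\norm{\bs\mu}=\sqrt{3/2}\,\sigma$, it follows that
\begin{equation}
\norm{\bs V-\kappa\bs\mu}\le0.0835\,x^5+0.205\,|\kappa|^3,
\end{equation}
and in particular $\norm{\bs V}\le0.125$. Finally, $\norm{\bs\xi-(1,1,1)^T}\le4|\epsilon|\norm{\bs w}$, so $\norm{\bs\xi}/\sqrt3$ differs from 1 by at most $0.88|\Delta|$. Substituting into $\sqrt{\eta_\delta}=2\norm{\bs V}/(\sqrt3\norm{\bs\xi})$ gives Eq.~\eqref{eq:stagger}.

\end{document}
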